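\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mc}{mc}

\begin{document}

\title[The two weight problem for the double Hilbert transform]{The two weight problem for the double Hilbert transform is universal, even for doubling weights, and is NP-hard when $p\neq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH$ be the double Hilbert transform on $\R^2$ and let $1<p<\infty$. We prove that \emph{every} matrix is reproduced, to any prescribed accuracy, by the operator
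\[
f\mapsto \HH(f\sigma),\qquad L^p(\sigma)\to L^p(\omega),
\]
for a suitable pair of measures, in the sense that each of the two operators is obtained from the other by averaging. The measures can be taken to be

(1) smooth weights whose doubling constants on rectangles are arbitrarily close to that of Lebesgue measure, or

(2) finitely supported, with polynomially many atoms.

From (1), the bi-parameter form of the Hyt\"onen--Vuorinen conjecture fails for doubling weights, even if quadratic testing is extended to all bounded functions on all sets. From (2), when $p\neq2$ no characteristic computable in polynomial time is comparable to the two weight norm, unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1973, R. Hunt, B. Muckenhoupt and R. L. Wheeden \cite{HuMuWh} identified the weights $w$ for which the Hilbert transform $H$ is bounded on $L^p(w)$. Their theorem passes easily to two parameters. On replacing intervals by rectangles in the $A_p$ condition, one obtains the weights for the \emph{double Hilbert transform}
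\[
\HH\lambda(x)\equiv \operatorname{pv}\int_{\R^2}\frac{d\lambda(y)}{(y_1-x_1)(y_2-x_2)},
\]
see R. Fefferman and E. M. Stein \cite{FeSt}.

With two weights, the one parameter problem took another forty years. Following F. Nazarov, S. Treil and A. Volberg \cite{NTV}, it was shown by M. Lacey, E. Sawyer, C.-Y. Shen and I. Uriarte-Tuero \cite{LaSaShUr}, M. Lacey \cite{Lac} and T. Hyt\"onen \cite{Hyt} that $f\mapsto H(f\sigma)$ is bounded from $L^2(\sigma)$ to $L^2(\omega)$ exactly when it and its adjoint are bounded on indicators of intervals. For $p\neq2$, T. Hyt\"onen and E. Vuorinen \cite{HyVu} conjectured that the same holds if one tests the $\ell^2$-valued extension on sequences of indicators. E. Sawyer and B. Wick proved this for doubling measures in \cite{SaWi1}. In \cite{SaWi2} they treated measures without common point masses, for $\frac43<p<4$ and under an extended energy side condition.

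Behind all of this work is the expectation that a singular integral is rigid enough for its two weight norm to be read off from a small family of simple tests. This paper asks whether the expectation survives the passage to two parameters. Write $\HH_\sigma f\equiv\HH(f\sigma)$, and let $\mathfrak N_p(\sigma,\omega)$ be the best constant in
\begin{equation}\label{norm}
\|\HH_\sigma f\|_{L^p(\omega)}\le \mathfrak N_p(\sigma,\omega)\,\|f\|_{L^p(\sigma)}.
\end{equation}

\begin{problem}\label{prob}
Is there a real variable characterization of \eqref{norm}, at least when both measures are doubling?
\end{problem}

Earlier evidence points both ways. L. Carleson's example \cite{Car} shows that rectangles must in general be replaced by open sets. After this change there is a $T1$ theorem for Lebesgue measure \cite{Jou}, and for products of nondoubling measures \cite{HyMa}. For the positive model, the Hardy operator on a product of trees, testing on single boxes suffices when one of the two weights is a product, see \cite{AMPVZ} for two parameters and \cite{PaPs} for any number. On the other hand, P. Mozolyako, G. Psaromiligkos and A. Volberg \cite{MPV} showed that the natural testing conditions for this model do not suffice when neither weight is a product. This is the closest earlier result that we know. It concerns particular conditions, a positive dyadic operator, and very degenerate weights.

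We answer Problem \ref{prob} in the negative, in a form that does not depend on any choice of testing conditions. As the measures vary, $\HH_\sigma$ runs through \emph{all} operators, and it does so already for the mildest doubling weights. Our results concern two parameters only, and they do not decide the conjectures of \cite{HyVu} on the line. We begin with some definitions.

\subsection{Replicas}

Scalars are real, and $p^*\equiv\max\{p,p'\}$. We use only two kinds of pairs $(\sigma,\omega)$. Either both measures have densities bounded above and below, or both are finitely supported and no atom of $\sigma$ shares a coordinate with an atom of $\omega$. In either case $\HH_\sigma$ is defined without ambiguity.\footnote{Smooth truncations of $\HH$ are averages of its modulations. So a supremum over smooth truncations would change $\mathfrak N_p$ by at most a constant factor.}

Let $(U,\mu)$ and $(V,\nu)$ be finite probability spaces with no null points. A \emph{matrix} is an arbitrary linear map $A:L^p(\mu)\to L^p(\nu)$, written
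\[
Af(v)=\sum_{u\in U}A(v,u)f(u)\mu(u).
\]
If $\mathfrak m$ is a measure on a countable set, then $A\otimes I:L^p(\mu\times\mathfrak m)\to L^p(\nu\times\mathfrak m)$ acts in the first variable and has the same norm as $A$. A linear map between function spaces is \emph{substochastic} if it is positive and is a contraction on both $L^1$ and $L^\infty$. Conditional expectations are the main example. Substochastic maps are contractions on $L^p(X)$ for every Banach space $X$, and their adjoints are substochastic.

\begin{definition}\label{def replica}
An operator $T:L^p(\sigma)\to L^p(\omega)$ is an \emph{$\varepsilon$-replica} of the matrix $A$ if there are substochastic maps $P,Q,P_k,Q_k$ such that
\begin{equation}\label{replica}
\Big\|T-\frac1n\sum_{k=1}^nQ_k(A\otimes I)P_k\Big\|\le\varepsilon
\qquad\text{and}\qquad \|A-QTP\|\le\varepsilon .
\end{equation}
The norms are $L^p$ operator norms, and $P_k:L^p(\sigma)\to L^p(\mu\times\mathfrak m_k)$, $Q_k:L^p(\nu\times\mathfrak m_k)\to L^p(\omega)$, $P:L^p(\mu)\to L^p(\sigma)$, $Q:L^p(\omega)\to L^p(\nu)$.
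\end{definition}

In particular $\big|\,\|T\|-\|A\|\,\big|\le\varepsilon$, and $T^*$ is an $\varepsilon$-replica of $A^*$ for the exponent $p'$. The first inequality in \eqref{replica} lets $T$ inherit upper bounds from $A$, and the second lets it inherit lower bounds.

\subsection{Flat measures and quadratic testing conditions}

Rectangles have sides parallel to the axes. A measure $\sigma$ is \emph{$\varepsilon$-flat} if $|R|_\sigma\le(1+\varepsilon)|R'|_\sigma$ whenever $R$ and $R'$ are congruent rectangles with a common side. This is the doubling condition for rectangles, with nearly the constant of Lebesgue measure.

The \emph{quadratic set testing} characteristic $\mathfrak T_p(T)$ of $T:L^p(\sigma)\to L^p(\omega)$ is the best constant in
\begin{equation}\label{testing}
\Big\|\Big(\sum_i|Tf_i|^2\Big)^{\frac12}\Big\|_{L^p(\omega)}\le\mathfrak T_p(T)\Big\|\Big(\sum_ia_i^2\one_{E_i}\Big)^{\frac12}\Big\|_{L^p(\sigma)},
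\end{equation}
over all finite families of Borel sets $E_i$, numbers $a_i>0$ and functions $|f_i|\le a_i\one_{E_i}$. Taking $f_i=a_i\one_{E_i}$ with $E_i$ a rectangle gives the analogue of the global quadratic testing condition of \cite{HyVu}. Testing on open sets, and all local or scalar versions, are also special cases.

\subsection{Main theorems}

\begin{theorem}[universality for doubling weights]\label{main flat}
Let $1<p<\infty$ and $\varepsilon>0$, and let $A$ be any matrix. There are $\varepsilon$-flat measures $\sigma$ and $\omega$ on $\R^2$, with smooth positive doubly periodic densities, such that $\HH_\sigma:L^p(\sigma)\to L^p(\omega)$ is an $\varepsilon$-replica of $A$.
\end{theorem}

Thus any phenomenon that occurs for some matrix, and is preserved by averaging, occurs for the double Hilbert transform with doubling weights. We give two instances. The first shows that the doubling theorem of \cite{SaWi1} has no bi-parameter analogue.

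\begin{corollary}\label{cor testing}
For all $1<p<\infty$ and $\varepsilon>0$ there are smooth $\varepsilon$-flat measures with
\[
\mathfrak T_p(\HH_\sigma)+\mathfrak T_{p'}(\HH_\omega)<\varepsilon\,\mathfrak N_p(\sigma,\omega)<\infty .
\]
\end{corollary}

The second shows that the UMD property plays no role in the vector-valued theory.

\begin{corollary}\label{cor vector}
Let $X$ be a Banach space and $1<p<\infty$. Suppose that $\|\HH_\sigma\|_{L^p(\sigma;X)\to L^p(\omega;X)}\le C\,\mathfrak N_p(\sigma,\omega)$ for all $1$-flat measures with smooth positive doubly periodic densities. Then $X$ is isomorphic to a subspace of a quotient of an $L^p$ space, and so to a Hilbert space if $p=2$.
\end{corollary}

For finitely supported measures the replication can be made efficient. A \emph{signed graph} consists of a finite set $E$ of edges, two surjections $u:E\to U$ and $v:E\to V$, and signs $\sg:E\to\{-1,0,1\}$. It \emph{presents} the matrix $A$ if $\mu$ and $\nu$ are the images of the uniform probability on $E$, and
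\begin{equation}\label{present}
\langle Af,g\rangle_\nu=\frac1{|E|}\sum_{e\in E}\sg(e)\,f(u(e))\,g(v(e)).
\end{equation}
Any matrix with rational data is a positive multiple of one of these. Indeed, join $u$ to $v$ by a number of edges proportional to $\mu(u)\nu(v)$, and give the appropriate fraction of them the sign of $A(v,u)$.

\begin{theorem}[universality in polynomial size]\label{main finite}
Let $A$ be presented by a signed graph with $N$ edges, and let $d\ge1$. There are probability measures $\sigma$ and $\omega$ on $\R^2$, with at most $(23N)^{4d}$ atoms each, such that $\HH_\sigma$ is a $Cd^{-1/p^*}$-replica of $A$ for every $1<p<\infty$. Here $C$ is an absolute constant. The atoms and masses are rational, and for fixed $d$ they can be computed in time polynomial in $N$.
\end{theorem}

The next theorem rules out every efficiently checkable characterization, of testing type or not, in exactly the range of exponents addressed by \cite{HyVu}.

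\begin{theorem}[hardness]\label{main hard}
Let $1<p<\infty$ with $p\neq2$, and let $\Gamma\ge1$. Suppose there is a polynomial time algorithm which, given finitely supported measures $\sigma,\omega$ on $\R^2$ with rational atoms and masses, returns a rational number $\mathfrak C$ with
\[
\mathfrak C\le\mathfrak N_p(\sigma,\omega)\le\Gamma\,\mathfrak C .
\]
Then $\mathrm P=\mathrm{NP}$.
\end{theorem}

The value $p=2$ must be excluded, since $\mathfrak N_2$ is a singular value of a finite matrix.

\subsection{Guide for the reader}

Both constructions rest on one idea. Write the first coordinate of a point with digits $a_1,\dots,a_d$, and the second with digits $b_d,\dots,b_1$, \emph{in the opposite order}. To sample from $\sigma$, choose $u\in U$ and then choose the pairs $(a_j,b_j)$ independently. Their law is arranged so that the pair carries information about $u$, while each of its two digits alone carries none. The measure $\omega$ is built in the same way from $v\in V$.

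A rectangle that specifies $a_1,\dots,a_{k-1}$ and $b_{k+1},\dots,b_d$ contains no complete pair, and so reveals nothing about $u$ or $v$. Inside each such rectangle, the pair $(a_k,b_k)$ makes the kernel act as the matrix $A$, plus an error of mean zero. This happens afresh for each of the $d$ values of $k$, and the copies of $A$ add up. The Averaging Lemma shows that the errors do not.

Several ingredients are borrowed. Opposite orderings of scales underlie Carleson's example \cite{Car}. Separating frequencies so that the Hilbert transform acts on one digit at a time goes back to J. Bourgain \cite{Bou}. Counterexamples on the line with nearly flat weights are due to F. Nazarov \cite{Naz} and to S. Kakaroumpas and S. Treil \cite{KaTr}. Hiding information in an inner product is the device of B. Chor and O. Goldreich \cite{ChGo}. The hardness of $p$-norms of general matrices is due to J. Hendrickx and A. Olshevsky \cite{HeOl} and to A. Bhaskara and A. Vijayaraghavan \cite{BhVi}, and Section \ref{sec hard} follows the scheme of \cite{BhVi}.

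Section \ref{sec transfer} derives the two corollaries, and Section \ref{sec prelim} contains the Averaging Lemma. Theorems \ref{main finite} and \ref{main hard} are proved in Sections \ref{sec finite} and \ref{sec hard}. Theorem \ref{main flat} is proved in Section \ref{sec flat}, which depends only on Section \ref{sec prelim}.

\section{Transfer of testing and vector-valued bounds}\label{sec transfer}

\subsection{Testing conditions}

Let $U=V=\{1,\dots,J\}$, give the point $j$ the mass $\mu_j\equiv2^{-j}/(1-2^{-J})$ in both spaces, and set
\begin{equation}\label{rank one}
A(v,u)\equiv J^{-1}\mu_v^{-1/p}\mu_u^{-1/p'}.
\end{equation}
This matrix has rank one and norm one. Its adjoint is the same matrix with $p'$ in place of $p$. So Corollary \ref{cor testing} follows from Theorem \ref{main flat} and the next lemma, on taking $J$ large.

\begin{lemma}\label{lem testing}
If $T$ is an $\varepsilon$-replica of \eqref{rank one}, then $\mathfrak T_p(T)\le C_pJ^{-\min\{1/2,1/p'\}}+\varepsilon$.
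\end{lemma}

\begin{proof}
An operator between $L^p$ spaces has the same norm as its $\ell^2$-valued extension. So by \eqref{replica} it suffices to bound $\mathfrak T_p((A\otimes I)P)$ when $P$ is substochastic.

Put $\gamma\equiv2/\min\{p,2\}\in[1,2)$. For numbers $0\le\theta_j\le1$ we have
\begin{equation}\label{lacunary}
\Big(\sum_j\theta_j\mu_j^{1/p}\Big)^2\le C_p\sum_j\theta_j^{\gamma}\mu_j^{2/p}.
\end{equation}
Indeed, let $x_j=\mu_j^{1/p}$ and $M=\max_j\theta_j^{\gamma/2}x_j$. Then $\theta_jx_j\le\min\{x_j,M^{2/\gamma}x_j^{1-2/\gamma}\}$. These bounds sum to at most $C_pM$, because the $x_j$ are geometric and $2/\gamma>1$.

Now let $|f_i|\le a_i\one_{E_i}$, and put $G\equiv(\sum_ia_i^2\one_{E_i})^{1/2}$ and $\theta_{ij}(z)\equiv P\one_{E_i}(j,z)\in[0,1]$. Minkowski's inequality in $\ell^\gamma$, followed by Jensen's inequality, gives
\[
\sum_ia_i^2\theta_{ij}(z)^\gamma\le\big(P(G^{2/\gamma})(j,z)\big)^\gamma\le\big(P(G^p)(j,z)\big)^{2/p}.
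\]
Since $|(A\otimes I)Pf_i(v,z)|\le J^{-1}\mu_v^{-1/p}a_i\sum_j\theta_{ij}(z)\mu_j^{1/p}$, we obtain from \eqref{lacunary} and H\"older's inequality that
\[
\Big(\sum_i|(A\otimes I)Pf_i(v,z)|^2\Big)^{\frac12}\le C_pJ^{-1}\mu_v^{-1/p}J^{(\frac12-\frac1p)_+}\Big(\sum_j\mu_jP(G^p)(j,z)\Big)^{\frac1p}.
\]
The $L^p$ norm of the right side in $(v,z)$ is at most $C_pJ^{-\frac1{p'}+(\frac12-\frac1p)_+}\|G\|_{L^p(\sigma)}$, as required.
\end{proof}

\begin{remark}
Adding the scalar Muckenhoupt condition with Poisson tails does not repair Corollary \ref{cor testing}. For $\varepsilon$-flat measures, doubling one side of a rectangle multiplies its mass by at most $2+\varepsilon$. So for small $\varepsilon$ the tailed characteristic is comparable to $\sup_R|R|_\omega^{1/p}|R|_\sigma^{1/p'}/|R|$. This supremum is at most $C\,\mathfrak T_p(\HH_\sigma)$, as one sees by evaluating $\HH_\sigma\one_R$ on a diagonal neighbour of $R$.
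\end{remark}

\subsection{Vector-valued inequalities}

We use the following theorem of S. Kwapie\'n \cite{Kwa}. If $\|A\otimes I_X\|\le C\|A\|$ for all operators $A$ between finite dimensional $L^p$ spaces, then $X$ is isomorphic to a subspace of a quotient of an $L^p$ space.

\begin{proof}[Proof of Corollary \ref{cor vector}]
Fix $A$, and let $T=\HH_\sigma$ be the $\varepsilon$-replica given by Theorem \ref{main flat}. The entries of the matrix $A-QTP$ are at most $C_{\mu,\nu}\,\varepsilon$. Hence
\[
\|A\otimes I_X\|\le\|T\otimes I_X\|+C_{\mu,\nu}\,\varepsilon\le C(\|A\|+\varepsilon)+C_{\mu,\nu}\,\varepsilon .
\]
Let $\varepsilon\to0$ and apply Kwapie\'n's theorem.
\end{proof}

\section{Preliminaries}\label{sec prelim}

\subsection{Mixing laws and digit spaces}

Let $\mathcal A$ and $\mathcal B$ be finite sets. A probability $\pi$ on $\mathcal A\times\mathcal B$ is \emph{mixing} if both its marginals are uniform and
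\[
\Big|\int F(a)G(b)\,d\pi\Big|\le\frac12\|F\|_2\|G\|_2\qquad\text{whenever $F$ and $G$ have mean zero.}
\]
Equivalently, conditional expectation from $L^2(\mathcal A)$ to $L^2(\mathcal B)$ is the orthogonal sum of the identity on constants and an operator of norm at most $\frac12$. This form is preserved by tensor products. So a product of mixing laws is mixing, a fact due to H. Witsenhausen \cite{Wit}.

A \emph{digit space} is a set $\Xi\times(\mathcal A\times\mathcal B)^d$, with points $(\xi;a_1,b_1;\dots;a_d,b_d)$, carrying a measure of the following kind. The set $\Xi$ is countable and has an arbitrary measure with finite atoms. Given $\xi$, the pairs $(a_j,b_j)$ are independent, and each has a mixing law, which may depend on $j$ and $\xi$.

For $0\le k\le d$ and $1\le l\le d+1$, let $\E_{k,l}$ denote conditional expectation given
\[
\xi,\qquad a_1,\dots,a_k,\qquad b_l,\dots,b_d .
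\]
For each $\xi$, this operator is a tensor product over the levels $j$. A \emph{window} is an interval of integers $W=[s,t]\subset[1,d]$. We set
\[
\E_W^{+}\equiv\E_{t,s}\qquad\text{and}\qquad \E_W^{-}\equiv\E_{s-1,t+1}.
\]
Both operators see the digits $a_j$ before the window and the digits $b_j$ after it. The first sees all the digits inside the window, and the second sees none of them.

\subsection{The Averaging Lemma}

\begin{lemma}[Averaging Lemma]\label{averaging}
Let $1<p<\infty$, and let $W_1,\dots,W_m$ be pairwise disjoint windows. Suppose that $T_1,\dots,T_m$ map $L^p$ of one digit space to $L^p$ of another, and satisfy $T_i=\E^+_{W_i}T_i\,\E^+_{W_i}$. Then
\[
\Big\|\sum_{i=1}^m\big(T_i-\E^-_{W_i}T_i\,\E^-_{W_i}\big)\Big\|\le8\,m^{1-\frac1{p^*}}\max_i\|T_i\| .
\]
\end{lemma}

\begin{proof}
Put $D_i\equiv\E^+_{W_i}-\E^-_{W_i}$. We first prove that in any digit space,
\begin{equation}\label{square}
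\Big(\sum_i\|D_ig\|_2^2\Big)^{\frac12}\le4\|g\|_2 .
\end{equation}
For the window $W_i=[s,t]$, write
\[
g_i^+\equiv\E_{t,s}g,\qquad g_i^a\equiv\E_{t,t+1}g,\qquad g_i^b\equiv\E_{s-1,s}g,\qquad g_i^-\equiv\E_{s-1,t+1}g .
\]
Comparing tensor factors level by level, we find
\[
g_i^+-g_i^a=\E_{t,s}(\E_{d,s}-\E_{d,t+1})g,\qquad g_i^+-g_i^b=\E_{t,s}(\E_{t,1}-\E_{s-1,1})g .
\]
The families $\{\E_{d,l}\}_l$ and $\{\E_{k,1}\}_k$ are monotone, and the windows are disjoint. So orthogonality of martingale differences gives
\begin{equation}\label{two sums}
\sum_i\|g_i^+-g_i^a\|_2^2\le\|g\|_2^2,\qquad\sum_i\|g_i^+-g_i^b\|_2^2\le\|g\|_2^2 .
\end{equation}
Now fix the variables seen by $\E^-_{W_i}$. Then $F=g_i^a-g_i^-$ is a mean zero function of $(a_s,\dots,a_t)$, and $G=g_i^b-g_i^-$ is a mean zero function of $(b_s,\dots,b_t)$. The joint law of these two blocks is mixing. Hence
\[
\|g_i^a-g_i^b\|_2^2=\|F-G\|_2^2\ge\|F\|_2^2+\|G\|_2^2-\|F\|_2\|G\|_2\ge\tfrac34\|F\|_2^2,
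\]
and therefore
\[
\|D_ig\|_2\le\|g_i^+-g_i^a\|_2+\tfrac2{\sqrt3}\big(\|g_i^+-g_i^a\|_2+\|g_i^+-g_i^b\|_2\big).
\]
Together with \eqref{two sums}, this proves \eqref{square}.

Each $D_i$ has norm at most $2$ on $L^1$ and on $L^\infty$. By the Riesz--Thorin theorem for mixed norms \cite{BePa}, the map $g\mapsto(D_ig)_i$ has norm at most $4$ from $L^p$ to $\ell^{p^*}(L^p)$. Thus
\[
\sum_i\|D_ig\|_p\le4m^{1-\frac1{p^*}}\|g\|_p,
\]
and the same holds with $p'$ in place of $p$. Finally,
\[
T_i-\E^-_{W_i}T_i\,\E^-_{W_i}=D_iT_i+\E^-_{W_i}T_iD_i .
\]
The sum of the second terms is estimated directly, and the sum of the first terms by duality.
\end{proof}

\section{Finitely supported measures}\label{sec finite}

Here we prove Theorem \ref{main finite}. Fix a signed graph with $N$ edges that presents $A$, and a prime $q$ with $8N\le q\le16N$.

\subsection{Two families of mixing laws}

A \emph{key} is a point $\alpha=(\alpha^{(1)},\alpha^{(2)})$ of $\mathbb F_q^2$, and a \emph{letter} consists of a key and a sign. Both $\mathcal A$ and $\mathcal B$ are the set of all $2q^2$ letters. We write $a=(\alpha,\mathsf s)$ and $b=(\beta,\mathsf t)$, and put
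\[
[\alpha,\beta]\equiv\alpha^{(1)}\beta^{(1)}+\alpha^{(2)}+\beta^{(2)}\in\mathbb F_q .
\]
Since $q\ge8N$, we can choose injections $c,c':E\times\{\pm1\}^2\to\mathbb F_q$ such that
\begin{equation}\label{labels}
c(e,\mathsf s,\mathsf t)=c'(e',\mathsf s',\mathsf t')\iff e'=e,\quad\mathsf s'=-\mathsf s,\quad\mathsf t'=-\mathsf t,\quad\mathsf s\mathsf t=\sg(e).
\end{equation}
For $u\in U$, define a law $\pi_u$ on $\mathcal A\times\mathcal B$ as follows. Choose an edge $e$ at $u$ and signs $\mathsf s,\mathsf t$, uniformly and independently. Then choose $(\alpha,\beta)$ uniformly among the $q^3$ solutions of $[\alpha,\beta]=c(e,\mathsf s,\mathsf t)$. Define $\pi'_v$ for $v\in V$ in the same way, using $c'$. The keys determine $e$, $\mathsf s$ and $\mathsf t$. From \eqref{labels} we get the following property.
\begin{equation}\label{opposite}
\parbox{0.82\textwidth}{If a point in the support of $\pi_u$ and a point in the support of $\pi'_v$ have the same two keys, then they come from the same edge $e$, both of their signs are opposite, and $\mathsf s\mathsf t=\sg(e)$.}
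\end{equation}

\begin{lemma}
The laws $\pi_u$ and $\pi'_v$ are mixing.
\end{lemma}

\begin{proof}
For $c\in\mathbb F_q$, the matrix $M(\alpha,\beta)=q^{-1}\one_{\{[\alpha,\beta]=c\}}$ is doubly stochastic. So the marginals are uniform. Counting the common solutions $\beta$ of two such equations gives
\[
MM^{\mathsf T}(\alpha,\tilde\alpha)=q^{-1}\one_{\{\alpha=\tilde\alpha\}}+q^{-2}-q^{-2}\one_{\{\alpha^{(1)}=\tilde\alpha^{(1)}\}}.
\]
The subtracted matrix is positive semidefinite, so $M$ has norm at most $q^{-1/2}$ on vectors of mean zero.

Let $F(\alpha,\mathsf s)$ and $G(\beta,\mathsf t)$ have mean zero, and let $\bar F(\mathsf s)$ and $\bar G(\mathsf t)$ be their averages over the keys. Given $(e,\mathsf s,\mathsf t)$, the expectation of $FG$ differs from $\bar F(\mathsf s)\bar G(\mathsf t)$ by at most $q^{-1/2}\|F(\cdot,\mathsf s)\|_2\|G(\cdot,\mathsf t)\|_2$. The signs are independent, so $\bar F\bar G$ has mean zero. Since $q^{-1/2}\le\frac12$, the lemma follows.
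\end{proof}

The \emph{source} digit space has $\Xi=(U,\mu)$, with law $\pi_u$ at every level. The \emph{target} digit space has $\Xi=(V,\nu)$, with law $\pi'_v$ at every level. We discard points of measure zero. Then in either space the letters determine $\xi$.

\subsection{The kernel}

Identify the keys with the integers $1,\dots,q^2$, and let $0<\delta\le(100q^2)^{-1}$. Send a source point to $y\in\R^2$, where
\[
y_1=\sum_{j=1}^d\delta^{3j}\big(\delta^{-2}\alpha_j+\mathsf s_j\big),\qquad y_2=\sum_{j=1}^d\delta^{-3j}\big(\delta^{-2}\beta_j+\mathsf t_j\big).
\]
Send a target point, whose letters we mark with primes, to the point $x$ given by the same formulas and then translated by $(\delta^{3d+1},\delta^{-2})$. Both maps are injective. Let $\sigma$ and $\omega$ be the image measures. Each has at most $(2q^2)^{2d}\le(23N)^{4d}$ atoms.

For $1\le k\le d$, define $\kappa_k(x,y)\equiv\mathsf s_k\mathsf t_k$ if
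\[
a_j=a_j'\ \text{ for }j<k,\qquad b_j=b'_j\ \text{ for }j>k,\qquad\alpha_k=\alpha_k',\qquad\beta_k=\beta_k',
\]
and $\kappa_k(x,y)\equiv0$ otherwise.

\begin{lemma}\label{kernel}
For all atoms $y$ of $\sigma$ and $x$ of $\omega$, both coordinates of $y-x$ are nonzero, and
\[
\frac1{(y_1-x_1)(y_2-x_2)}=\frac14\sum_{k=1}^d\kappa_k(x,y)+O(\delta q^2).
\]
\end{lemma}

\begin{proof}
Let $k$ be the first level with $a_k\neq a_k'$, or $k=d+1$ if there is none. Let $l$ be the last level with $b_l\ne b_l'$, or $l=0$ if there is none. Put $\chi=0$ if $k\le d$ and $\alpha_k=\alpha_k'$, and $\chi=1$ otherwise. Put $\chi'=0$ if $l\ge1$ and $\beta_l=\beta_l'$, and $\chi'=1$ otherwise. Then
\[
|y_1-x_1|\ge\tfrac12\delta^{3k-2\chi}\qquad\text{and}\qquad|y_2-x_2|\ge\tfrac12\delta^{-3l-2\chi'}.
\]
So the kernel is at most $4\delta^{3(l-k)+2\chi+2\chi'}$ in absolute value. There are four cases.

If $l\le k-2$, then both letters agree at level $l+1$, which contradicts \eqref{opposite}.

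If $l=k-1$, then $\chi=\chi'=1$. For $\chi=0$ would give $\alpha_k=\alpha_k'$ and $b_k=b_k'$, contrary to \eqref{opposite}, and similarly for $\chi'$. So the kernel is at most $4\delta$.

If $l>k$, or if $l=k$ and $\chi+\chi'\ge1$, then the kernel is at most $4\delta^2$.

The remaining case is $l=k$ and $\chi=\chi'=0$. By \eqref{opposite}, this is the only case in which some $\kappa_j$ is nonzero, and then $j=k$. Here
\[
y_1-x_1=\delta^{3k}\big(2\mathsf s_k+O(\delta q^2)\big),\qquad y_2-x_2=\delta^{-3k}\big(2\mathsf t_k+O(\delta q^2)\big),
\]
and the formula follows.
\end{proof}

\subsection{Completion of the proof}

Take the windows $W_k=\{k\}$, and write $z=(a_1,\dots,a_{k-1},b_{k+1},\dots,b_d)$. In both spaces $z$ is uniformly distributed, and it is independent of $(\xi,a_k,b_k)$. Thus every atom of $\E^+_{W_k}$, in either space, has the same mass
\[
m_0\equiv(2q^2)^{1-d}(4Nq^3)^{-1}.
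\]
Define
\[
T_kf(x)\equiv m_0^{-1}\int\kappa_k(x,y)f(y)\,d\sigma(y).
\]
The kernel $\kappa_k$ is constant on pairs of atoms of $\E^+_{W_k}$, and it matches each atom with at most one atom of the other space. Hence $T_k=\E^+_{W_k}T_k\E^+_{W_k}$ and $\|T_k\|\le1$.

For each $z$ and each edge $e$ with $\sg(e)\ne0$ there are $2q^3$ matched pairs of atoms, and on them $\kappa_k=\sg(e)$. Edges of sign zero produce no matched pairs. So for functions $f(u,z)$ and $g(v,z)$ we have
\[
\langle T_kf,g\rangle_\omega=2q^3m_0\sum_z\sum_e\sg(e)f(u(e),z)g(v(e),z)=\tfrac12\langle(A\otimes I)f,g\rangle
\]
by \eqref{present}. In other words,
\[
\E^-_{W_k}T_k\E^-_{W_k}=\tfrac12\,Q_k(A\otimes I)P_k,
\]
where $P_k$ is conditional expectation given $(u,z)$, and $Q_k$ is the inclusion of the functions of $(v,z)$.

Choose $\delta=m_0/(100\,dq^2)$. Since $\sigma$ and $\omega$ are probability measures, Lemma \ref{kernel} and the Averaging Lemma give
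\[
\frac8{m_0d}\,\HH_\sigma=\frac2d\sum_{k=1}^dT_k+O\big(d^{-1}\big)=\frac1d\sum_{k=1}^dQ_k(A\otimes I)P_k+O\big(d^{-1/p^*}\big)
\]
in operator norm, with absolute constants. Multiplying the first coordinate of every atom by $m_0d/8$ removes the factor on the left. This gives the first inequality in \eqref{replica}.

For the second, let $P$ be the inclusion of the functions of $u$, and let $Q$ be conditional expectation given $v$. Then $QQ_k(A\otimes I)P_kP=A$ for every $k$. All the numbers in the construction are rational, and for fixed $d$ they are computable in time polynomial in $N$. This completes the proof of Theorem \ref{main finite}.

\section{Hardness}\label{sec hard}

The kernel of $\HH$ is symmetric, so $\mathfrak N_p(\sigma,\omega)=\mathfrak N_{p'}(\omega,\sigma)$. We may therefore assume $p>2$.

For a finite multigraph $G$, let $\mc(G)$ be the largest fraction of its edges that can be cut by a partition of the vertices into two sets. We use the following consequence of the PCP theorem, see e.g. J. H\aa stad \cite{Has}. There are constants $0<c_-<c_+<1$ for which it is NP-hard to distinguish the case $\mc(G)\ge c_+$ from the case $\mc(G)\le c_-$.

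\begin{lemma}\label{maxcut}
Let $p>2$, let $L\ge2$ be an integer, and put $\tau=1/L$. From a multigraph $G$ with $n$ edges one can construct, in polynomial time, a signed graph with $16Ln^2$ edges whose matrix $B$ satisfies
\[
0\le\|B\|^p-\Big(\frac{1-\tau}2+\tau\mc(G)\Big)\le C_p\tau^{p'}.
\]
\end{lemma}

\begin{proof}
Let $\vec G$ be the set of the $2n$ oriented edges $(i,j)$ of $G$. Let $U$ be the set of nonisolated vertices, with $\mu$ proportional to the degree. Let $V=\vec G\times\vec G\times\{\pm1\}\times\{1,\dots,L\}$, with the uniform measure. At the point $v=((i,j),(i',j'),\pm,h)$ define
\[
Bf(v)\equiv\frac{f(i)\pm f(i')}2\quad\text{if }h<L,\qquad Bf(v)\equiv\frac{f(i)-f(j)}2\quad\text{if }h=L .
\]
Join $v$ to the two vertices in its formula, using the signs of their coefficients. This signed graph presents $B$. We have $\|Bf\|_p^p=(1-\tau)S_1+\tau S_2$, where $S_1$ and $S_2$ are the means of $|Bf|^p$ over $h<L$ and over $h=L$.

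If $f=\pm1$ is an optimal cut, then $S_1=\frac12$ and $S_2=\mc(G)$. This gives the lower bound.

For the upper bound let $\|f\|_p=1$, and put $\Delta\equiv\|f-\sgn f\|_p\le2$, where $\sgn0=1$. Then
\[
S_2\le\big(\mc(G)^{1/p}+\Delta\big)^p\le\mc(G)+C_p\Delta .
\]
For real $x$ and $y$,
\[
\Big|\frac{x+y}2\Big|^p+\Big|\frac{x-y}2\Big|^p\le\Big(\frac{x^2+y^2}2\Big)^{\frac p2}\le\frac{|x|^p+|y|^p}2-c_p\big(|x|^{\frac p2}-|y|^{\frac p2}\big)^2 .
\]
The second inequality holds by homogeneity, since $t^{p/2}$ is strictly convex and has positive second derivative at $t=1$. With $F=|f|^{p/2}$ it follows that $S_1\le\frac12-c_p\operatorname{Var}F$. Since $\int F^2d\mu=1$, we also have
\[
\Delta^p\le\int(F-1)^2d\mu=2\Big(1-\int F\,d\mu\Big)\le2\operatorname{Var}F .
\]
Altogether $\|Bf\|_p^p\le\frac{1-\tau}2+\tau\mc(G)+C_p\tau\Delta-\frac14c_p\Delta^p$. Maximizing over $\Delta$ finishes the proof.
\end{proof}

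\begin{proof}[Proof of Theorem \ref{main hard}]
Fix $L$ so large that $C_p\tau^{p'}\le\tau(c_+-c_-)/2$. By Lemma \ref{maxcut} there are constants $0<b_-<b_+$ such that $\|B\|\ge b_+$ when $\mc(G)\ge c_+$, and $\|B\|\le b_-$ when $\mc(G)\le c_-$. Fix $r$ with $b_+^r\ge4\Gamma b_-^r$.

The tensor power $B^{\otimes r}$ is presented by the $r$-fold product of the signed graph, and $\|B^{\otimes r}\|=\|B\|^r$ by Fubini's theorem. Apply Theorem \ref{main finite} to $B^{\otimes r}$, with $d$ so large that $Cd^{-1/p^*}\le b_-^r$. The numbers $L$, $r$ and $d$ depend only on $p$ and $\Gamma$, so $\sigma$ and $\omega$ are produced from $G$ in polynomial time.

If $\mc(G)\le c_-$, then $\mathfrak C\le\mathfrak N_p\le2b_-^r$. If $\mc(G)\ge c_+$, then $\mathfrak C\ge\mathfrak N_p/\Gamma\ge3b_-^r$. Comparing $\mathfrak C$ with a fixed rational number between these two values distinguishes the two cases.
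\end{proof}

\section{Doubling weights}\label{sec flat}

Here we prove Theorem \ref{main flat}. Fix $p$, $A$ and $0<\varepsilon<1$. The construction has three large parameters, chosen in this order: an even integer $r$, an integer $m\ge4$, and an integer $K$. We put $d=rm$. The symbol $o(1)$ denotes a quantity that tends to zero as $K\to\infty$, with everything else fixed.

\subsection{The weights}

On $\mathbb T=\R/\mathbb Z$ let
\[
\varphi(t)\equiv Z^{-1}e^{\kappa p'\cos2\pi t},\qquad\psi(t)\equiv(Z')^{-1}e^{-\kappa p\cos2\pi t},
\]
where $Z$ and $Z'$ make the means equal to one. Take $\kappa>0$ so small that both functions differ from $1$ by less than $\varepsilon/4$. Since $Z,Z'>1$, the product $\varphi^{1/p'}\psi^{1/p}$ is a constant less than one.

Choose real even trigonometric polynomials $h_u$ for $u\in U$ and $h'_v$ for $v\in V$, which together are orthonormal in $L^2(\mathbb T)$ and orthogonal to $1$, $\varphi$ and $\psi$. For small $\eta>0$ set
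\[
\varphi_u\equiv\varphi+\sqrt\eta\,h_u,\qquad\psi_v\equiv\psi+\sqrt\eta\,\Big(h_v'+\sum_uA(v,u)h_u\Big).
\]
These functions are smooth and even, and have mean one. The $\varphi_u$ are distinct, the $\psi_v$ are distinct, and
\begin{equation}\label{signal}
\int_{\mathbb T}\varphi_u\psi_v=\int_{\mathbb T}\varphi\psi+\eta A(v,u).
\end{equation}
For $1\le j\le d$, put $(\varphi_{j,u},\psi_{j,v})\equiv(\varphi_u,\psi_v)$ when $j$ is odd, and $(\varphi_{j,u},\psi_{j,v})\equiv(\varphi,\psi)$ when $j$ is even. We fix $\eta>0$ and $\theta<1$ so that, for all $j,u,v$,
\begin{equation}\label{theta}
|\varphi_{j,u}-1|\le\frac\varepsilon4,\qquad|\psi_{j,v}-1|\le\frac\varepsilon4,\qquad\varphi_{j,u}^{1/p'}\psi_{j,v}^{1/p}\le\theta .
\end{equation}
Now define the Riesz products
\[
w_u(y)\equiv\prod_{j=1}^d\varphi_{j,u}\big(K^{j-1}y_1+(-1)^jK^{d-j}y_2\big),\qquad
w'_v(y)\equiv\prod_{j=1}^d\psi_{j,v}\big(K^{j-1}y_1+(-1)^jK^{d-j}y_2\big).
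\]
Up to a final dilation, our measures are
\[
d\sigma\equiv\sum_u\mu(u)w_u\,dy,\qquad d\omega\equiv\sum_v\nu(v)w'_v\,dy .
\]
To separate the scales we use the radii $\rho_k\equiv K^{\frac12-k}$ for $0\le k\le d$, together with $\rho_{-1}\equiv\infty$ and $\rho_{d+1}\equiv0$.

\begin{lemma}\label{flat}
If $K$ is large, then $\sigma$ and $\omega$ are $\varepsilon$-flat.
\end{lemma}

\begin{proof}
Fix $u$ and $y_2$. Let $I$ and $I'$ be adjacent intervals of equal length in the variable $y_1$, and choose $k$ with $\rho_k<|I|\le\rho_{k-1}$. The factors of $w_u$ with $j<k$ vary by $O(K^{-1/2})$ on $I\cup I'$. The factor with $j=k$, if there is one, lies within $\varepsilon/4$ of $1$. The product of the factors with $j>k$, if there are any, has period $K^{-k}\le K^{-1/2}|I|$. So its integrals over $I$ and $I'$ have ratio $1+o(1)$. Thus
\[
\int_Iw_u\,dy_1\le\Big(\frac{1+\varepsilon/4}{1-\varepsilon/4}+o(1)\Big)\int_{I'}w_u\,dy_1\le(1+\varepsilon)\int_{I'}w_u\,dy_1 ,
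\]
uniformly in $I$ and $y_2$. Now integrate in $y_2$ and average in $u$. The other variable and the measure $\omega$ are treated in the same way.
\end{proof}

Next we pass to digits. Let $\xi\in\mathbb Z^2$ be the integer part of $y$, and let
\[
a_j\equiv\lfloor K^jy_1\rfloor\bmod K,\qquad b_j\equiv\lfloor K^{d+1-j}y_2\rfloor\bmod K .
\]
Let $\bar\varphi_{j,u}(a_j,b_j)$ be the mean of $\varphi_{j,u}(\alpha+(-1)^j\beta)$ over the square $(\alpha,\beta)\in K^{-1}\big((a_j,b_j)+[0,1)^2\big)$. Define $\bar\psi_{j,v}$ likewise. Put $\bar w_u\equiv\prod_j\bar\varphi_{j,u}$ and $\bar w'_v\equiv\prod_j\bar\psi_{j,v}$. Then
\begin{equation}\label{step}
\bar w_u/w_u=1+o(1)\quad\text{and}\quad\bar w'_v/w'_v=1+o(1),\quad\text{uniformly on }\R^2 .
\end{equation}
Each $\bar\varphi_{j,u}$ and $\bar\psi_{j,v}$ has mean one in each digit separately, and lies within $\frac12$ of $1$. So it is the density of a mixing law. Hence under $\bar w_u\,dy$, and under $\bar w'_v\,dy$, the digits form a digit space with $\Xi=\mathbb Z^2$.

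The atoms of $\E_{k,l}$ are the grid rectangles with sides $K^{-k}$ and $K^{-(d+1-l)}$. Let $\mathsf M_{k,l}$ denote averaging over these rectangles with respect to \emph{Lebesgue} measure. We also allow $k=d+1$ or $l=0$, meaning that there is no averaging in the corresponding variable. A factor averages to one as soon as one of its two digits is averaged. Therefore
\begin{equation}\label{visible}
\mathsf M_{k,l}\bar w_u=\prod_{l\le j\le k}\bar\varphi_{j,u},\qquad\mathsf M_{k,l}\bar w'_v=\prod_{l\le j\le k}\bar\psi_{j,v},
\end{equation}
where $j$ is restricted to $[1,d]$ and an empty product equals one.

\subsection{Decomposition of the operator}

Until Subsection \ref{sub complete} we fix $u$ and $v$. For an operator $X$ on $L^p(\R^2)$, let $\|X\|_{u,v}$ be the norm of $f\mapsto X(f\bar w_u)$ from $L^p(\bar w_u)$ to $L^p(\bar w'_v)$. The weights lie between $2^{-d}$ and $2^d$. So an operator whose unweighted norm is $o(1)$ also has $\|\cdot\|_{u,v}=o(1)$.

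For $0\le k\le d+1$, let $H_k$ be the operator on $\R$ whose kernel is $(y-x)^{-1}$ restricted to $\rho_k<|y-x|\le\rho_{k-1}$. For intervals of integers $I,J\subset[0,d+1]$ put
\[
X_{I,J}\equiv\Big(\sum_{k\in I}H_k\Big)\otimes\Big(\sum_{l\in J}H_{d+1-l}\Big).
\]
Both factors are truncated Hilbert transforms, so their unweighted $L^p$ norms are at most $C_p$. Divide $[0,d+1]$ into the blocks
\[
I_0\equiv\{0\},\qquad I_i\equiv[(i-1)r+1,\,ir]\quad(1\le i\le m),\qquad I_{m+1}\equiv\{d+1\}.
\]
Sorting the pairs $(k,l)$ according to their blocks, we obtain
\[
\boxed{\ \HH=\mathsf B_{\mathrm{long}}+\mathsf B_{\mathrm{short}}+\mathsf B_{\mathrm{end}}+\mathsf B_{\mathrm{diag}}\ }
\]
where
\begin{align*}
\mathsf B_{\mathrm{long}}&\equiv\sum_{i=0}^mX_{I_i,\,(\max I_i,\,d+1]},&
\mathsf B_{\mathrm{short}}&\equiv\sum_{i=1}^{m+1}\ \sum_{k\in I_i}\ \sum_{l<\min I_i}X_{\{k\},\{l\}},\\
\mathsf B_{\mathrm{end}}&\equiv\sum_{i\in\{0,1,m,m+1\}}X_{I_i,I_i},&
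\mathsf B_{\mathrm{diag}}&\equiv\sum_{i=2}^{m-1}X_{I_i,I_i}.
\end{align*}
For $2\le i\le m-1$ and $I_i=[s,t]$, let $W_i\equiv[s-1,t+1]$ and $\mathsf M_i\equiv\mathsf M_{s-2,t+2}$. We call the atoms of $\mathsf M_i$ \emph{coarse cells}. By \eqref{visible}, both weights have mean one on each coarse cell, and $\mathsf M_i(f\bar w_u)=\E^-_{W_i}f$. We will prove the following bounds for all large $K$:
\begin{equation}\label{bounds}
\begin{aligned}
\mathbf{(1)}\quad&\|\mathsf B_{\mathrm{long}}\|_{u,v}\le C_p\,m,\\
\mathbf{(2)}\quad&\|\mathsf B_{\mathrm{short}}\|_{u,v}\le C_p(1-\theta)^{-2}\,m,\\
\mathbf{(3)}\quad&\|\mathsf B_{\mathrm{end}}\|_{u,v}\le C_p\,2^r,\\
\mathbf{(4)}\quad&\Big\|\mathsf B_{\mathrm{diag}}-\frac{\pi^2\eta r}2A(v,u)\sum_{i=2}^{m-1}\mathsf M_i\Big\|_{u,v}\le C_p\,2^rm^{1-\frac1{p^*}}.
\end{aligned}
\end{equation}
The main term in $\mathbf{(4)}$ has size $rm$. It will dominate all four errors when $r$ is large and $m$ is much larger.

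\subsection{The long, short and end parts}

\begin{lemma}[Localization Lemma]\label{local}
Let $I=[k_1,k_2]$ and $J=[l_1,l_2]$, and put $X=X_{I,J}$ and $\mathsf M=\mathsf M_{k_2,l_1}$. Call a level $j\in[1,d]$ \emph{visible} if $l_1\le j\le k_2$, and \emph{slow} if $l_2<j<k_1$. Suppose that $n_2$ levels are slow, and that $n_1$ levels are visible but not slow. Then $X=\mathsf MX\mathsf M+o(1)$ in operator norm, and for large $K$,
\[
\|X\|_{u,v}\le C_p\,2^{n_1}\theta^{n_2}.
\]
\end{lemma}

\begin{proof}
If $k_2\le d$, the kernel of $\sum_{k\in I}H_k$ has total variation at most $C/\rho_{k_2}$. By Schur's test, averaging it over intervals of length $K^{-k_2}$, in either of its variables, changes the operator by $O(K^{-k_2}/\rho_{k_2})=O(K^{-1/2})$. If $k_2=d+1$ there is no averaging. The second factor of $X$ is treated in the same way, and the first assertion follows.

Let $w_0\equiv\mathsf M\bar w_u$ and $w_0'\equiv\mathsf M\bar w'_v$. By \eqref{visible}, these are the products of the visible factors. H\"older's inequality gives
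\[
\|w_0^{-1/p'}\mathsf M(f\bar w_u)\|_{L^p(dy)}\le\|f\|_{L^p(\bar w_u)},\qquad
\|(w_0')^{-1/p}\mathsf M(g\bar w'_v)\|_{L^{p'}(dy)}\le\|g\|_{L^{p'}(\bar w'_v)}.
\]
Hence $\|\mathsf MX\mathsf M\|_{u,v}$ is at most the unweighted norm of $(w_0')^{1/p}Xw_0^{1/p'}$. At a cost of $o(1)$, we may replace the step factors in $w_0$ and $w_0'$ by the smooth ones.

Let $j$ be slow, and let $\phi$ be the $j$th smooth factor of $w_u$ raised to the power $1/p'$. Its Lipschitz constant in $y_1$ is $O(K^{k_1-2})$, while the kernel of $\sum_{k\in I}H_k$ is supported in $|y_1-x_1|\le K^{\frac32-k_1}$. So their commutator has norm $O(K^{-1/2})$. The same holds in $y_2$, because $j>l_2$. Thus $\phi$ commutes with $X$ up to $o(1)$.

Move all the slow factors to the left of $X$. By \eqref{theta}, each slow level then contributes at most $\theta$, and each other visible level contributes at most $2$.
\end{proof}

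The terms of $\mathsf B_{\mathrm{long}}$ have no visible level, which gives $\mathbf{(1)}$. A term $X_{\{k\},\{l\}}$ of $\mathsf B_{\mathrm{short}}$ has $n_1\le2$ and $n_2=k-l-1$. Since
\[
\sum_{k\ge s}\sum_{l<s}\theta^{k-l-1}=(1-\theta)^{-2},
\]
we get $\mathbf{(2)}$. Finally,
\begin{equation}\label{block}
\|X_{I_i,I_i}\|_{u,v}\le C_p2^r,\qquad0\le i\le m+1,
\end{equation}
which gives $\mathbf{(3)}$.

\subsection{The diagonal part}

First we compute the action of one block on coarse functions.

\begin{lemma}\label{mean}
Let $2\le i\le m-1$ and $X=X_{I_i,I_i}$. If $f$ and $g$ are constant on the coarse cells of $\mathsf M_i$, then
\[
\int X(f\bar w_u)\,g\,\bar w'_v\,dx=\frac{\pi^2\eta r}2A(v,u)\int fg\,dx+o(1)\|f\|_p\|g\|_{p'}.
\]
\end{lemma}

\begin{proof}
By \eqref{step} we may replace the step weights by $w=w_u$ and $w'=w'_v$. Write $I_i=[s,t]$.

The kernel of $X$ has $L^1$ norm $O(\log^2K)$. It is supported in a rectangle whose half sides are $K^{-1/2}$ times the sides of a coarse cell. So $X(fw)=fXw$ outside a set that occupies a fraction at most $4K^{-1/2}$ of each cell. On that set the difference is $O(\log^2K)$ times the maximum of $|f|$ over the cell and its eight neighbours. This contributes $o(1)\|f\|_p\|g\|_{p'}$. It remains to show that the mean of $(Xw)w'$ over a coarse cell tends to $\frac12\pi^2\eta rA(v,u)$, uniformly in the cell.

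We expand
\[
w(y)=\sum_{n\in\mathbb Z^d}c_n\,e^{2\pi\mathrm i\,\zeta(n)\cdot y},\qquad
\zeta(n)\equiv\Big(\sum_jn_jK^{j-1},\ \sum_j(-1)^jn_jK^{d-j}\Big),
\]
where $c_n=\prod_j\widehat{\varphi_{j,u}}(n_j)$. We expand $w'$ likewise, with coefficients $c'_n$. The coefficients are independent of $K$, absolutely summable, and even in each $n_j$. The multiplier of $X$ is bounded independently of $K$. So we may pass to the limit term by term.

Fix $n\ne0$, and let $l\le k$ be the smallest and largest indices with $n_j\neq0$. Then
\[
\zeta_1(n)=(n_k+o(1))K^{k-1},\qquad\zeta_2(n)=((-1)^ln_l+o(1))K^{d-l}.
\]
The mean of $e^{2\pi\mathrm i\,\zeta(n)\cdot y}$ over a coarse cell tends to zero. Indeed, if $k\ge s-1$, then $\zeta_1(n)$ times the first side $K^{2-s}$ tends either to infinity or to a nonzero integer. If $k\le s-2$, then $l\le t$, and $\zeta_2(n)$ times the second side $K^{t+1-d}$ tends to infinity.

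The truncation of $H$ to $\rho<|y-x|\le\rho'$ has multiplier $2\mathrm i\int_\rho^{\rho'}\sin(2\pi\zeta x)\,dx/x$. Hence the multiplier of $X$ at $\zeta(n)$ tends to
\[
M(n)\equiv-\pi^2(-1)^l\sgn(n_k)\sgn(n_l)\quad\text{if }k,l\in I_i,
\]
and to $M(n)\equiv0$ otherwise. The multiplier also vanishes at $n=0$.

The mean of $(Xw)w'$ therefore tends to $\sum_{n\ne0}M(n)c_nc'_n$. The terms with $l<k$ cancel in pairs under $n_k\mapsto-n_k$. The terms with $l=k$ add up to
\[
-\pi^2\sum_{k\in I_i}(-1)^k\Big(\int_{\mathbb T}\varphi_{k,u}\psi_{k,v}-1\Big)=\frac{\pi^2r}2\Big(\int_{\mathbb T}\varphi_u\psi_v-\int_{\mathbb T}\varphi\psi\Big).
\]
Now apply \eqref{signal}.
\end{proof}

For $I_i=[s,t]$, define $T_i:L^p(\bar w_u)\to L^p(\bar w'_v)$ by
\[
T_if\equiv\mathsf M_{t,s}X_{I_i,I_i}\mathsf M_{t,s}(f\bar w_u).
\]
By the Localization Lemma, $T_i$ differs by $o(1)$ from $f\mapsto X_{I_i,I_i}(f\bar w_u)$. So $\|T_i\|\le C_p2^r$ by \eqref{block}. Since $I_i\subset W_i$, we have $T_i=\E^+_{W_i}T_i\E^+_{W_i}$. Lemma \ref{mean} says that
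\[
\E^-_{W_i}T_i\,\E^-_{W_i}f=\frac{\pi^2\eta r}2A(v,u)\,\mathsf M_i(f\bar w_u),
\]
up to an operator of norm $o(1)$. The windows $W_i$ with $i$ odd are pairwise disjoint, and so are those with $i$ even. Two applications of the Averaging Lemma now give $\mathbf{(4)}$.

\subsection{Completion of the proof}\label{sub complete}

Put $\lambda\equiv\frac12\pi^2\eta r(m-2)$, and let $\varepsilon_1>0$. Choose $r$ large, then $m$, and then $K$. By \eqref{bounds} we can arrange that
\begin{equation}\label{entry}
\Big\|\lambda^{-1}\HH-\frac{A(v,u)}{m-2}\sum_{i=2}^{m-1}\mathsf M_i\Big\|_{u,v}\le\varepsilon_1\qquad\text{for all }u\text{ and }v.
\end{equation}
Let $\tilde\sigma$ be the measure $\mu(u)\bar w_u(y)\,dy$ on $U\times\R^2$, and let $\bar\sigma$ be its projection to $\R^2$. Define $\tilde\omega$ and $\bar\omega$ likewise. Let $\mathsf L:L^p(\bar\sigma)\to L^p(\tilde\sigma)$ and $\mathsf L':L^{p'}(\bar\omega)\to L^{p'}(\tilde\omega)$ be the inclusions. Set
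\[
\tilde TF(v,\cdot)\equiv\lambda^{-1}\sum_u\mu(u)\,\HH\big(F(u,\cdot)\bar w_u\big),
\qquad\text{so that}\qquad\lambda^{-1}\HH_{\bar\sigma}=(\mathsf L')^*\,\tilde T\,\mathsf L .
\]
Let $\mathfrak m_i$ be Lebesgue measure on the set of coarse cells of $\mathsf M_i$. Let $\tilde P_iF(u,\cdot)\equiv\mathsf M_i(F(u,\cdot)\bar w_u)$, and let $\tilde Q_i:L^p(\nu\times\mathfrak m_i)\to L^p(\tilde\omega)$ be the inclusion. Both maps are substochastic. Since $\mu$ and $\nu$ are probabilities, \eqref{entry} gives
\begin{equation}\label{lifted}
\Big\|\tilde T-\frac1{m-2}\sum_{i=2}^{m-1}\tilde Q_i(A\otimes I)\tilde P_i\Big\|\le\varepsilon_1 .
\end{equation}
Composing with $(\mathsf L')^*$ and $\mathsf L$ gives the first inequality in \eqref{replica} for $\lambda^{-1}\HH_{\bar\sigma}$.

For the second inequality, let $R_0=[0,1)^2$. Define $\mathsf Jf(u,y)\equiv f(u)\one_{R_0}(y)$, and define $\mathsf J'$ in the same way on $V$. The square $R_0$ is a union of coarse cells for every $i$. So \eqref{lifted} gives
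\[
\|(\mathsf J')^*\tilde T\mathsf J-A\|\le\varepsilon_1\qquad\text{and}\qquad\|\tilde T\|\le\|A\|+\varepsilon_1 .
\]
It remains to check that $y$ nearly determines $u$. The functions $\varphi_u$ are distinct and have mean one. So there is $h<1$, independent of $r$ and $m$, such that for $u\neq u'$ and large $K$,
\[
\int_{R_0}\sqrt{\bar w_u\bar w_{u'}}\,dy=\Big(\int_{\mathbb T}\sqrt{\varphi_u\varphi_{u'}}+o(1)\Big)^{d/2}\le h^d .
\]
With $\bar w=\sum_u\mu(u)\bar w_u$, we have $\mathsf L^*\mathsf Jf=\one_{R_0}\sum_uf(u)\mu(u)\bar w_u/\bar w$. Hence
\[
\|\mathsf L\mathsf L^*\mathsf Jf-\mathsf Jf\|_{L^p(\tilde\sigma)}^p\le(2\|f\|_\infty)^p\sum_{u\neq u'}\int_{R_0}\frac{\mu(u)\bar w_u\,\mu(u')\bar w_{u'}}{\bar w}\,dy\le C_{p,\mu}\,h^d\|f\|_{L^p(\mu)}^p .
\]
The same holds for $\mathsf L'$ and $\mathsf J'$ with the exponent $p'$. Take $P=\mathsf L^*\mathsf J$ and $Q=\big((\mathsf L')^*\mathsf J'\big)^*$. If $m$ was chosen large enough, it follows that $\|A-Q\lambda^{-1}\HH_{\bar\sigma}P\|\le2\varepsilon_1$. Thus $\lambda^{-1}\HH_{\bar\sigma}$ is a $2\varepsilon_1$-replica of $A$.

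Finally we return to the smooth weights. By \eqref{step}, the densities $d\sigma/d\bar\sigma$ and $d\omega/d\bar\omega$ lie between $\gamma^{-1}$ and $\gamma$, where $\gamma=1+o(1)$. Also $\HH_\sigma f=\HH_{\bar\sigma}(f\,d\sigma/d\bar\sigma)$. After division by $\gamma$, all our substochastic maps are substochastic for $\sigma$ and $\omega$. So $\lambda^{-1}\HH_\sigma$ is a $3\varepsilon_1$-replica of $A$ when $K$ is large.

Take $\varepsilon_1=\varepsilon/3$, and push both measures forward under $(y_1,y_2)\mapsto(\lambda y_1,y_2)$. This divides the kernel by $\lambda$, and it preserves the flatness proved in Lemma \ref{flat}. The proof of Theorem \ref{main flat} is complete.

\section{Concluding remarks}

The constructions cannot be carried out on the line. An interval that specifies the digit at one level also specifies all earlier digits, so information that has been used once stays visible. In fact the conclusion of Theorem \ref{main flat} is false for $H$. By Lemma \ref{lem testing} and the theorem of \cite{LaSaShUr,Lac,Hyt}, no operator $H_\sigma:L^2(\sigma)\to L^2(\omega)$ is an accurate replica of the matrix \eqref{rank one} when $J$ is large.

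Theorem \ref{main hard} extends at once to the $n$-fold Hilbert transform for $n\ge3$. It suffices to give the atoms of $\sigma$ the value $1$, and the atoms of $\omega$ the value $0$, in each additional coordinate.

Our proofs need both measures to be far from products, since both must hide information in pairs of digits. In view of the positive results of \cite{AMPVZ} and \cite{PaPs}, the following case is the natural one that remains.

\begin{problem}
Is there a testing characterization of \eqref{norm} when $\sigma=\sigma_1\times\sigma_2$ is a product measure and $\omega$ is arbitrary?
\end{problem}

\end{document}
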